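\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ohstar}{\Oo^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{Deterministic subexponential time and polynomial space\\ for TSP in graphs of bounded average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a deterministic algorithm that solves the Traveling Salesman Problem with arbitrary integer weights, in a directed or undirected $n$-vertex graph of average degree at most $d$, in $\Ohstar(2^{\Oo(dn/\log^{(4)} n)})$ time\footnote{We write $\Ohstar$ to hide factors polynomial in the length of the input, with weights given in binary. The symbol $\log^{(k)}$ denotes the binary logarithm iterated $k$ times.} and polynomial space. For fixed $d$ the exponential factor is $2^{o(n)}$. This improves both the $\Ohstar(2^{(1-\eps_d)n})$ time and the exponential space of the algorithm of Cygan and Pilipczuk, and answers their question on polynomial space for this problem.

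The algorithm works more generally for minimizing a linear function over the solutions of a sparse constraint satisfaction problem. Like the recent subexponential algorithms of Jabal Ameli, Mohrin, Nederlof and Wang and of Wu, Reichman and Itty, it calls the counting algorithm behind the refutation of the Exponential Time Hypothesis. Unlike them, it uses no randomness and stores no superpolynomial lists.
\end{abstract}

\section{Introduction}

The dynamic programs of Bellman~\cite{bellman} and of Held and Karp~\cite{held-karp} solve the Traveling Salesman Problem (TSP) in $\Ohstar(2^n)$ time, and they need exponential memory. In polynomial space, the divide-and-conquer method of Gurevich and Shelah~\cite{gs} takes about $4^n$ steps. Bj\"orklund et al.~\cite{tsp-deg} lowered the base $2$ for graphs of bounded maximum degree. Cygan and Pilipczuk~\cite{cp} extended this to average degree at most $d$, with a deterministic algorithm that takes $\Ohstar(2^{(1-\eps_d)n})$ time and exponential space. They asked whether such an improvement is possible in polynomial space. Golovnev, Kulikov and Mihajlin~\cite{infants} showed that it is when the weights are small integers: their running time is multiplied by the largest weight. For arbitrary weights there are polynomial-space algorithms tailored to small degrees, such as those of Eppstein~\cite{eppstein} and of Kowalik and Majewski~\cite{km}. They all take exponential time.

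In October 2026 two preprints~\cite{anthropic,openai} refuted the Exponential Time Hypothesis, by counting the solutions of sparse formulas in subexponential time. Koana, Kumabe and Nederlof~\cite{kkn} derived a subexponential algorithm for Hamiltonicity. Gaspers~\cite{gaspers} extended the counting algorithm to arbitrary commutative rings, and solved TSP in time subexponential in $n$ and polynomial in the largest weight. These algorithms depend on cancellation, so large weights need a further idea. It was supplied by Jabal Ameli, Mohrin, Nederlof and Wang~\cite{jmnw} and by Wu, Reichman and Itty~\cite{wri}. They solve TSP in all graphs in time $\Ohstar(2^{\Oo(n\log\log n/(\log n)^{\alpha})})$, with $\alpha=1/36$ and $\alpha=1/8$ respectively. Both algorithms are randomized, may err, and store lists of superpolynomial length. The paper~\cite{jmnw} also reports that a deterministic algorithm with running time $2^{\Oo(n\sqrt{\log^{(5)}n/\log^{(4)}n})}$ was found along the way, but presents the randomized one instead. The report gives no space bound.

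We show that in the setting of~\cite{cp} subexponential time requires neither randomness nor superpolynomial space.

\begin{theorem}\label{thm:tsp}
There is a deterministic algorithm that, given a directed or undirected $n$-vertex graph of average degree at most $d$ with integer edge weights, finds a Hamiltonian cycle of minimum weight, or reports that there is none, in $\Ohstar(2^{\Oo(dn/\log^{(4)} n)})$ time and polynomial space.
\end{theorem}

The constant in the exponent is absolute. To our knowledge, every earlier deterministic polynomial-space algorithm for arbitrary weights takes time $2^{\Omega(n)}$, already in cubic graphs. The saving in Theorem~\ref{thm:tsp} grows very slowly, and we do not match the running times of the randomized algorithms.

Theorem~\ref{thm:tsp} follows from a statement about families of $0/1$ vectors with a \emph{sparse description} (Definition~\ref{def:sparse}). These include the solution sets of the sparse constraint satisfaction problems of~\cite{jmnw}, so the next theorem is a deterministic polynomial-space counterpart of~\cite[Theorem~1.1]{jmnw}.

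\begin{theorem}\label{thm:csp}
There is a deterministic algorithm that, given a sparse description of a family $\cF\subseteq\{0,1\}^m$ and a vector $w\in\Z^m$, finds $x\in\cF$ minimizing $w\cdot x$, or reports that $\cF$ is empty, in $\Ohstar(2^{\Oo(m/\log^{(4)} m)})$ time and polynomial space.
\end{theorem}

From~\cite{jmnw,wri} we take two ideas. The weights are read from the most significant bit down, and nearly optimal solutions are represented by their sums, called \emph{pools}. If $P$ is a sum of a few nearly optimal solutions, then every solution occurring in another decomposition of $P$ is nearly optimal too. This condition can be written as a sparse constraint that does not mention the weights. The two papers sample a long list of pools and replace it after every bit. We follow a single pool, which we select by guessing. The work lies in keeping the total number of guessed bits at $o(m)$, so that all guesses can be tried.

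There are three steps. First, we construct a pool one block of coordinates at a time. A block is small enough for exhaustive search, so its part of the pool can be chosen from a short list that is found deterministically. Each block multiplies the number of summands, and so later blocks have to be shorter. The $b$-th block has length roughly proportional to $1/(b\log b)$, and the slow divergence of this series is the source of the iterated logarithm. This step resembles the blockwise cancellation of Blum, Kalai and Wasserman~\cite{bkw} and of Wagner~\cite{wagner}. We have not seen the deterministic algorithm reported in~\cite{jmnw}, but its running time suggests that it may contain a similar step.

Second, a pool need not be replaced after every bit. It remains usable as long as the sums under consideration have few distinct weights. A counting argument shows that for sums of $k$ solutions this fails a number of times that is only logarithmic in $k$.

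Third, even this is too often if the whole pool is replaced each time, because the number of replacements is then dictated by the last block, where $k$ is largest. We therefore give every block its own expiry time. Early blocks need the longest guesses, but they involve few summands and expire rarely.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} states the results that we use without proof. Section~\ref{sec:properties} fixes the parameters and proves the two combinatorial tools, Lemmas~\ref{lem:horizon} and~\ref{lem:cover}. We prove Theorem~\ref{thm:csp} in Section~\ref{sec:csp} and deduce Theorem~\ref{thm:tsp} in Section~\ref{sec:tsp}.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are binary and $[m]=\{1,\ldots,m\}$. The restriction of a vector $u$ to a set $J$ of coordinates is $u|_J$. For a tuple $X=(x_1,\ldots,x_k)$ of vectors we write $\Sigma X=x_1+\cdots+x_k$. For sets of vectors we write $A+A'=\{a+a' : a\in A,\ a'\in A'\}$ and $kA=\{\Sigma X : X\in A^k\}$.

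A \emph{system} over a commutative ring consists of Boolean variables and of constraints. A constraint is a ring-valued function of some of the variables, and their number is its \emph{arity}. Every variable is assumed to occur in some constraint. The \emph{size} of the system is the sum of the arities. Its \emph{value} is the sum, over all assignments, of the product of all constraints. We use the following form of the algorithms of~\cite{anthropic,openai}.

\begin{theorem}[Gaspers {\cite[Theorem~27]{gaspers}}]\label{thm:count}
The value of a system of size $L$ with arities at most $\Delta$ can be computed deterministically with $2^{\Oo(L/\sqrt{\log(2+L/\Delta)})}$ operations and in polynomial space. The constraints may be given by oracles, and a ring operation or an evaluation of a constraint counts as one operation.
\end{theorem}

Our rings are of the form $\Z/M\Z$, where $M$ has polynomially many bits.

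\begin{definition}\label{def:sparse}
Fix a constant $C\ge1$. Consider a system with variables $x\in\{0,1\}^m$ and auxiliary variables $y$, of size at most $Cm$ and with arities at most $Cm^{9/10}$, whose constraints $f_1,f_2,\ldots$ take values in $\{-1,0,1\}$ and can be evaluated in time polynomial in $m$. It is a \emph{sparse description} of $\cF\subseteq\{0,1\}^m$ if
\[
f(x)=\sum_y\prod_l f_l(x,y)
\]
is positive for $x\in\cF$ and zero for $x\notin\cF$.
\end{definition}

We also need two classical theorems.

\begin{theorem}[Frank and Tardos~\cite{ft}]\label{thm:ft}
Given $w\in\mathbb{Q}^m$ and a positive integer $N$, one can compute in polynomial time a vector $\bar w\in\Z^m$ with $\|\bar w\|_\infty\le 2^{4m^3}N^{m(m+2)}$ such that $\bar w\cdot u$ and $w\cdot u$ have the same sign for all $u\in\Z^m$ with $\|u\|_1\le N-1$.
\end{theorem}

\begin{theorem}[Linnik~\cite{linnik}]\label{thm:linnik}
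For every prime $p$ there is a prime $\ell\le p^{\Oo(1)}$ with $\ell\equiv1\pmod p$.
\end{theorem}

In Theorem~\ref{thm:csp} we may assume that $w\ge0$, after complementing the coordinates of negative weight. Theorem~\ref{thm:ft} with $N=m+1$ preserves both nonnegativity and the set of minimizers. Hence from now on
\[
w\in\{0,\ldots,2^W-1\}^m,\qquad 1\le W=\Oo(m^3).
\]
We also assume that $m$ exceeds a sufficiently large constant, as smaller instances can be solved by exhaustive search.

\section{Properties of nearly optimal solutions}
\label{sec:properties}

We begin with the parameters. For a small absolute constant $c>0$ and for $b\ge1$ let
\[
q=\lfloor c\log^{(4)}m\rfloor,\qquad \Lambda=2^{\lfloor m/q\rfloor},\qquad r_b=(q+b)^6,\qquad k_b=r_1r_2\cdots r_b,\qquad k_0=1 .
\]
As $m$ is large, $q\ge4$. Our time budget is $\Lambda^{\Oo(1)}$.

\begin{lemma}\label{lem:blocks}
If $c$ is small enough, one can partition $[m]$ into possibly empty blocks $I_1,\ldots,I_B$ such that $(k_b+1)^{|I_b|}\le\Lambda$ for every $b$, and the number $\kappa=k_B$ is at most $(\log m)^{1/8}$.
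\end{lemma}

\begin{proof}
Let $\gamma_b=(q+b)\lceil\log(q+b)\rceil$, and let $B$ be the least integer with $\sum_{b=1}^B1/\gamma_b\ge7q$. By minimality,
\[
7q>\sum_{b=1}^{B-1}\frac1{\gamma_b}\ge\frac12\int_{q+1}^{q+B}\frac{dz}{z\log z}=\frac{\ln2}{2}\bigl(\ln\ln(q+B)-\ln\ln(q+1)\bigr).
\]
Thus $\log\log(q+B)=\Oo(q)$. Since $\log\kappa\le6B\log(q+B)$, we get $\log^{(3)}\kappa=\Oo(q)$. For small $c$ this is at most $\frac12\log^{(4)}m$. Then $\log\kappa\le2^{\sqrt{\log^{(3)}m}}=o(\log\log m)$, which gives the bound on $\kappa$.

By the choice of $B$, there is a partition with $|I_b|\le\lceil m/(7q\gamma_b)\rceil$. We have $\log(k_b+1)\le6b\log(q+b)+1\le6\gamma_b$, and so
\[
|I_b|\log(k_b+1)\le\frac{6m}{7q}+\log(\kappa+1)\le\lfloor m/q\rfloor.\qedhere
\]
\end{proof}

We fix this partition and put $J_b=I_1\cup\cdots\cup I_b$, with $J_0=\emptyset$. For the analysis, assume that $\cF\ne\emptyset$ and fix a minimizer $x^*\in\cF$ of $w\cdot x$.

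For $0\le j\le W$, the weights at \emph{resolution} $j$ are $w^{(j)}=\lfloor w/2^{W-j}\rfloor$, rounded coordinatewise. Thus $w^{(0)}=0$ and $w^{(W)}=w$. Let
\[
\mu_j=\min_{x\in\cF}w^{(j)}\cdot x,\qquad \ex_j(x)=w^{(j)}\cdot x-\mu_j,\qquad \cG_j=\{x\in\cF:\ex_j(x)\le\kappa m\}.
\]
We call $\ex_j(x)$ the \emph{excess} of $x$. It is nonnegative on $\cF$.

\begin{definition}
A tuple $(x_1,\ldots,x_k)\in\cF^k$ is \emph{$j$-good} if $\sum_{a}\ex_j(x_a)\le km$. A \emph{pool} is a pair $(s,P)$ with $1\le s\le\kappa$ and $P\in\{0,\ldots,s\}^m$. Its \emph{content} $\cC(s,P)$ is the set of all $x\in\cF$ that occur in some tuple $X\in\cF^s$ with $\Sigma X=P$.
\end{definition}

The next lemma is essentially from~\cite{jmnw,wri}.

\begin{lemma}\label{lem:rounding}
The following hold.
\begin{enumerate}
\item[(a)] $2\ex_j(x)-m\le\ex_{j+1}(x)\le2\ex_j(x)+m$ for $x\in\cF$ and $j<W$.
\item[(b)] $\cF=\cG_0\supseteq\cG_1\supseteq\cdots\supseteq\cG_W$.
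\item[(c)] A $j$-good tuple is $i$-good for all $i\le j$, and a concatenation of $j$-good tuples is $j$-good. The tuple $(x^*)$ is $j$-good for all $j$.
\item[(d)] If $X$ is a $j$-good $s$-tuple with $1\le s\le\kappa$, then $\cC(s,\Sigma X)\subseteq\cG_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $x\in\{0,1\}^m$ we have
\begin{equation}\label{eq:bit}
2w^{(j)}\cdot x\le w^{(j+1)}\cdot x\le2w^{(j)}\cdot x+m .
\end{equation}
Hence $2\mu_j\le\mu_{j+1}\le2\mu_j+m$, and (a) follows. By (a), $\ex_j(x)\le(\ex_{j+1}(x)+m)/2$. Together with $w^{(0)}=0$ and $\ex_W(x^*)=0$, this gives (b) and (c). For (d), every tuple in $\cF^s$ with sum $\Sigma X$ has the same total excess as $X$. This total is at most $\kappa m$, and its terms are nonnegative.
\end{proof}

A set inside $\cG_i$ will allow us to test weights at finer resolutions, up to the following limit.

\begin{definition}\label{def:horizon}
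For $1\le k\le\kappa$ and $0\le i<W$, the \emph{horizon} $h_k(i)$ is the largest $j\le W$ such that, for every $j'\in\{i,\ldots,j\}$, the function $u\mapsto w^{(j')}\cdot u$ takes at most $\Lambda$ values on $k\cG_i$.
\end{definition}

By Lemma~\ref{lem:rounding}(a), the elements of $\cG_i$ have excess at most $3\kappa m$ at resolutions $i$ and $i+1$. As $3\kappa^2m+1\le\Lambda$, we always have $h_k(i)>i$. Moreover, if $\cC\subseteq\cG_i$ and $k'\le k$, then a translate of $k'\cC$ lies in $k\cG_i$. So the bound of $\Lambda$ values also holds on $k'\cC$.

The horizon can be reached only a few times, however many bits the weights have.

\begin{lemma}\label{lem:horizon}
Let $1\le k\le\kappa$, and let $i_1<\cdots<i_T$ be resolutions such that $h_k(i_t)<W$ for all $t$ and $h_k(i_t)\le i_{t+1}$ for $t<T$. Then $T<8q\log(qk)$.
\end{lemma}

\begin{proof}
Suppose not. Discarding terms, we may assume that $T=\lceil8q\log(qk)\rceil$, and in particular $T\le m$. Put $j_t=h_k(i_t)+1$ and $D=3\kappa mkT$, so that $D+1\le m^3$.

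By the maximality of the horizon, $w^{(j_t)}$ takes more than $\Lambda$ values on $k\cG_{i_t}$. These values are integers. Taking every $(D+1)$-st of them in increasing order, we obtain a set $U_t\subseteq k\cG_{i_t}$ on which the values of $w^{(j_t)}$ differ pairwise by more than $D$, and
\[
|U_t|\ge\frac{\Lambda}{D+1}\ge2^{m/(2q)}.
\]

We claim that the map $(u_1,\ldots,u_T)\mapsto u_1+\cdots+u_T$ is injective on $U_1\times\cdots\times U_T$. Take two distinct tuples, let $t$ be the first position where they differ, and compare the $w^{(j_t)}$-weights of their sums. The earlier positions contribute equally, and the contributions of position $t$ differ by more than $D$. For $t'>t$ we have $\cG_{i_{t'}}\subseteq\cG_{j_t-1}$, so the elements of $\cG_{i_{t'}}$ have excess at most $3\kappa m$ at resolution $j_t$. The weights of all elements of $U_{t'}$ therefore lie in an interval of length $3\kappa mk$. All later positions together change the weight by at most $D$, and the claim follows.

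The sums lie in $\{0,\ldots,kT\}^m$. Hence $2^{Tm/(2q)}\le(kT+1)^m$, that is, $T\le2q\log(kT+1)$. On the other hand, $qk\ge4$ gives $\log(qk)\le qk/2$. So $T\le4q^2k+1$ and $kT+1\le5q^2k^2<(qk)^4$. This yields $T<8q\log(qk)$, a contradiction.
\end{proof}

The second tool finds a small set that meets many translates of a given set. The usual greedy algorithm stores the set that it builds. Ours stores a few hash functions instead.

\begin{lemma}\label{lem:cover}
Let $\Omega=\{0,\ldots,k\}^I$ with $I\subseteq[m]$ and $|\Omega|\le\Lambda$. Let $Y,Z',Z\subseteq\Omega$ be nonempty sets with $Y+Z'\subseteq Z$, and let $N=|Z|/|Z'|$. Given membership tests for these sets, one can deterministically enumerate a list of at most $20N(1+\log\Lambda)$ elements of $Z$ that meets $y+Z'$ for every $y\in Y$. This takes $\Lambda^{\Oo(1)}$ time and tests, and polynomial space.
\end{lemma}

\begin{proof}
Note that $N\ge1$. Take a prime $p$ with $\Lambda\le p\le2\Lambda$, and let $\langle u\rangle\in\{0,\ldots,p-1\}$ be the lexicographic rank of $u$ in $\Omega$. Put $\tau=\min(p,\lceil4p/|Z'|\rceil)$. For $\alpha,\beta\in\{0,\ldots,p-1\}$ define
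\[
H_{\alpha,\beta}=\{u\in Z:(\alpha\langle u\rangle+\beta)\bmod p<\tau\}.
\]
For uniformly random $(\alpha,\beta)$, the events $u\in H_{\alpha,\beta}$ with $u\in Z$ are pairwise independent and have probability $\tau/p$. The expected size of $H_{\alpha,\beta}$ is at most $4N+1\le5N$, so its size exceeds $20N$ with probability at most $1/4$.

Say that $(\alpha,\beta)$ \emph{serves} $y\in Y$ if $H_{\alpha,\beta}$ meets $y+Z'$. If $\tau=p$, this always happens. Otherwise the size of the intersection has expectation at least $4$ and variance at most its expectation, so it is zero with probability at most $1/4$. Thus, for each $y$, at least half of all pairs serve $y$ and satisfy $|H_{\alpha,\beta}|\le20N$.

By averaging, for every subset of $Y$ some pair with $|H_{\alpha,\beta}|\le20N$ serves at least half of the subset. We repeatedly find such a pair for the elements not served so far. After at most $1+\log\Lambda$ steps all of $Y$ is served, and we output the corresponding sets $H_{\alpha,\beta}$. Only the chosen pairs are stored. Everything else is recomputed by a constant number of nested loops over $\Omega$ and over $\{0,\ldots,p-1\}$.
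\end{proof}

\section{Algorithm for sparse descriptions}
\label{sec:csp}

In this section we prove Theorem~\ref{thm:csp}. Section~\ref{sec:queries} builds the subroutine through which we access $\cF$. Section~\ref{sec:procedure} gives a procedure that finds an optimal solution if it guesses correctly, and Section~\ref{sec:guesses} shows that it guesses few bits.

\subsection{Queries}
\label{sec:queries}

Let $\cC$ be either $\cF$ or the content of a given pool. A \emph{query} to $\cC$ consists of integers $1\le k\le\kappa$, $0\le j\le W$ and $0\le\theta\le\kappa m2^W$, a set $J\subseteq[m]$, and a vector $Q\in\{0,\ldots,k\}^J$. It asks whether there is a tuple $X\in\cC^k$ with
\[
(\Sigma X)|_J=Q\qquad\text{and}\qquad w^{(j)}\cdot\Sigma X=\theta .
\]
The query is \emph{safe} if $w^{(j)}$ takes at most $\Lambda$ values on $k\cC$. By the remark after Definition~\ref{def:horizon}, it is safe whenever $\cC\subseteq\cG_i$ and $i\le j\le h_{k'}(i)$ for some $k'\ge k$.

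We extract coefficients by roots of unity to save space, as in~\cite{ln}.

\begin{lemma}\label{lem:query}
A safe query can be answered deterministically in $\Lambda^{\Oo(1)}$ time and polynomial space.
\end{lemma}

\begin{proof}
Let $\cC=\cC(s,P)$. Consider the arrays $(x_{a,a'})$ of vectors in $\{0,1\}^m$, with $a\in[k]$ and $a'\in[s]$, such that
\begin{equation}\label{eq:array}
\sum_{a'}x_{a,a'}=P\quad\text{for all }a,\qquad\Bigl(\sum_ax_{a,1}\Bigr)\Big|_J=Q .
\end{equation}
If $\cC=\cF$, take $s=1$ and drop the first condition. For an integer $v$, let $n(v)$ be the sum of $\prod_{a,a'}f(x_{a,a'})$ over the arrays that satisfy~\eqref{eq:array} and $w^{(j)}\cdot\sum_ax_{a,1}=v$. All these terms are nonnegative, and the answer to the query is positive exactly when $n(\theta)>0$. Since the query is safe, $n(v)\ne0$ for at most $\Lambda$ values of $v$.

For a prime $p$ let $n_p=\sum_{v\equiv\theta\ (\mathrm{mod}\ p)}n(v)$. Then $n_p\ge n(\theta)$, with equality unless $p$ divides $v-\theta$ for some $v\ne\theta$ with $n(v)\ne0$. Each such difference has at most $W+\log(\kappa m)$ prime divisors. Therefore $n(\theta)$ is the minimum of $n_p$ over the first $\Lambda\lceil W+\log(\kappa m)\rceil+1$ primes. These primes are bounded by $\Lambda^{\Oo(1)}$, and it remains to compute $n_p$.

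Let $L=(C+1)\kappa^2m$. The $ks$ copies of the description have at most $L$ variables in total, so $0\le n_p\le2^L$. By Theorem~\ref{thm:linnik} and exhaustive search, we find in time $p^{\Oo(1)}$ a prime $\ell\equiv1\pmod p$ and an integer $g$ of multiplicative order $p$ modulo $\ell$. Let $h=\lceil L\rceil+1$ and work in the ring $\Z/\ell^h\Z$. The element $\omega=g^{\ell^{h-1}}$ satisfies $\omega^p=1$ and $\omega\equiv g\pmod\ell$. So $\omega^v-1$ is a unit whenever $p\nmid v$, and
\[
p\,n_p=\sum_{z=0}^{p-1}\omega^{-z\theta}\sum_vn(v)\,\omega^{zv}\qquad\text{in }\Z/\ell^h\Z .
\]
As $p$ is a unit and $n_p<\ell^h$, this identity determines the integer $n_p$.

For fixed $z$, the inner sum is the value of the following system. Take $ks$ disjoint copies of the description, one for each $x_{a,a'}$. For every coordinate $e\in[m]$ add one constraint on the $ks$ bits $(x_{a,a'})_e$. It equals $0$ if these bits violate~\eqref{eq:array} at coordinate $e$, and otherwise it equals $\omega$ raised to the power $z\,w^{(j)}_e\sum_a(x_{a,1})_e$. This system has size between $m$ and $L$, and arities at most $Cm^{9/10}$. By Theorem~\ref{thm:count} and Lemma~\ref{lem:blocks}, its value is computed in polynomial space and in time
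\[
2^{\Oo(\kappa^2m/\sqrt{\log m})}\le2^{\Oo(m/(\log m)^{1/4})}\le\Lambda^{\Oo(1)}.\qedhere
\]
\end{proof}

\subsection{A procedure with guesses}
\label{sec:procedure}

The procedure keeps a current resolution $i$, the number $\mu_i$, and a set $\cC$, which is $\cF$ or the content of a stored pool. It also keeps \emph{levels} $b=0,\ldots,B$. Level $b$ stores a resolution $j_b$, an integer $s_b$ with $1\le s_b\le k_b$, and a vector $P_b\in\{0,\ldots,s_b\}^{J_b}$. Level $0$ never changes: $j_0=W$, $s_0=1$, and $P_0$ is the empty vector. A level is \emph{expired} if $j_b=i$.

Initially $i=0$, $\mu_0=0$, $\cC=\cF$ and $j_1=\cdots=j_B=0$. The other data of levels $1,\ldots,B$ are not yet defined. As long as $i<W$, we perform a \emph{round}: we rebuild the expired levels in increasing order of $b$, and then set
\[
i:=j_B,\qquad\cC:=\cC(s_B,P_B).
\]

To \emph{rebuild} level $b$ we do the following.

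\begin{enumerate}
\item Guess the new resolution $j_b:=\min(j_{b-1},h_{k_b}(i))$.

\item For $j=i,\ldots,j_b$ compute $\lambda_j=\min_{x\in\cC}w^{(j)}\cdot x$ by queries with $k=1$ and $J=\emptyset$. Search for $\lambda_i$ in $[\mu_i,\mu_i+m]$, and for each later $\lambda_j$ in $[2\lambda_{j-1},2\lambda_{j-1}+m]$. Guess the difference $\lambda_{j_b}-\mu_{j_b}\in\{0,\ldots,m\}$, which gives $\mu_{j_b}$.

\item For $t=0,\ldots,r_b$ define
\[
Z_t=\bigl\{(\Sigma X)|_{I_b}\ :\ X\in\cC^{\,ts_{b-1}}\text{ is $j_b$-good and }(\Sigma X)|_{J_{b-1}}=tP_{b-1}\bigr\}.
\]
In particular $Z_0=\{0\}$. For $t\ge1$, a vector $z$ is tested for membership in $Z_t$ by the queries with $k=ts_{b-1}$, $j=j_b$, $J=J_b$, $Q=(tP_{b-1},z)$ and $\theta\in[k\mu_{j_b},k\mu_{j_b}+km]$. Compute the sizes $|Z_t|$ by enumerating $\{0,\ldots,k_b\}^{I_b}$, and choose $t\in[r_b]$ that minimizes $|Z_t|/|Z_{t-1}|$.

\item Apply Lemma~\ref{lem:cover} with $Y=Z_1$, $Z'=Z_{t-1}$ and $Z=Z_t$. Guess the position of a vector $u$ in the resulting list, and set $s_b:=ts_{b-1}$ and $P_b:=(tP_{b-1},u)$.
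\end{enumerate}

When $i=W$, we look for $x\in\cC$ with $w\cdot x=\mu_W$. We fix its coordinates one at a time, by queries with $k=1$, and output it.

The correct guesses in steps 1 and 2 are the values stated there. The correct guess in step 4 is specified in the next proof.

\begin{lemma}\label{lem:correct}
If $\cF\ne\emptyset$, there is a sequence of guesses for which all queries are safe and the procedure outputs an optimal solution. In this run, a rebuild of level $b$ takes $\Lambda^{\Oo(1)}$ time and polynomial space, and guesses at most $m/(qr_b)+\Oo(\log m)$ bits.
\end{lemma}

\begin{proof}
A \emph{witness} for level $b$ is a $j_b$-good tuple $X_b\in\cC^{s_b}$ with $(\Sigma X_b)|_{J_b}=P_b$. We show that the following holds at the start and after every round.
\begin{enumerate}
\item[(i)] $W=j_0\ge j_1\ge\cdots\ge j_B=i$ and $\cC\subseteq\cG_i$.
\item[(ii)] Level $0$ has the witness $X_0=(x^*)$. Every level $b\ge1$ that is not expired has a witness $X_b$, and $X_{b-1}$ is a prefix of $X_b$.
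\end{enumerate}
At the start this follows from Lemma~\ref{lem:rounding}(b) and (c).

Consider a round. By (i) and $i<W$, the expired levels are $b_0,\ldots,B$ for some $b_0\ge1$. Suppose that we are rebuilding level $b$, and that level $b-1$ has $j_{b-1}>i$ and a witness $X_{b-1}$. This holds for $b=b_0$. We show that afterwards level $b$ has the same two properties.

Step 1 gives $i<j_b\le j_{b-1}$. Since $j_b\le h_{k_b}(i)$ and $ts_{b-1}\le k_b$ for $t\le r_b$, all queries in steps 2--4 are safe.

As $x^*\in\cC$ and $\ex_j(x^*)\le m$, we have $\mu_j\le\lambda_j\le\mu_j+m$ for all $j$. Together with~\eqref{eq:bit}, this shows that the ranges in step 2 contain the required values.

The tuple $X_{b-1}$ is $j_{b-1}$-good, hence $j_b$-good. So $z^*=(\Sigma X_{b-1})|_{I_b}$ belongs to $Z_1$. Concatenation of tuples gives $Z_1+Z_{t-1}\subseteq Z_t$ for every $t\in[r_b]$, and in particular all $Z_t$ are nonempty. By Lemma~\ref{lem:blocks},
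\[
\prod_{t=1}^{r_b}\frac{|Z_t|}{|Z_{t-1}|}=|Z_{r_b}|\le(k_b+1)^{|I_b|}\le\Lambda .
\]
The ratio chosen in step 3 is therefore at most $\Lambda^{1/r_b}$.

The list in step 4 thus has at most $20\Lambda^{1/r_b}(1+\log\Lambda)$ entries, and it contains a vector $u$ with $u-z^*\in Z_{t-1}$. This $u$ is the correct guess. There is a $j_b$-good tuple $X'\in\cC^{(t-1)s_{b-1}}$ whose sum equals $(t-1)P_{b-1}$ on $J_{b-1}$ and $u-z^*$ on $I_b$. The concatenation $X_b=(X_{b-1},X')$ is a witness for the rebuilt level.

At the end of the round $X_B$ is $j_B$-good, and $\Sigma X_B=P_B$ because $J_B=[m]$. By Lemma~\ref{lem:rounding}(d), the new set $\cC=\cC(s_B,P_B)$ lies in $\cG_{j_B}$. It contains every member of $X_B$. All the tuples $X_b$ are prefixes of $X_B$, including those of the levels that were not rebuilt in this round. So they remain witnesses with respect to the new set $\cC$. The number $\mu_{j_B}$ was found when level $B$ was rebuilt. This proves (i) and (ii).

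Every round increases $i$, so we reach $i=W$. Then $x^*\in\cC\subseteq\cG_W$, and $w$ takes at most $\kappa m+1\le\Lambda$ values on $\cC$. The final queries are safe, and they produce a solution of weight $\mu_W$.

The time and space bounds follow from Lemmas~\ref{lem:cover} and~\ref{lem:query}. Steps 1 and 2 guess $\Oo(\log m)$ bits, as $W=\Oo(m^3)$. Step 4 guesses at most $(\log\Lambda)/r_b+\Oo(\log m)$ bits.
\end{proof}

\subsection{The number of guesses}
\label{sec:guesses}

The bound on the number of rebuilds of level $b$ must not depend on the later levels. This is what the separate resolutions $j_b$ achieve.

\begin{lemma}\label{lem:rebuilds}
In the run of Lemma~\ref{lem:correct}, level $b$ is rebuilt at most $57(q+b)^4$ times.
\end{lemma}

\begin{proof}
Let $R_b$ be the number of rebuilds of level $b$, and put $R_0=1$. After a rebuild has set $j_b$, the next rebuild of level $b$ takes place when the current resolution equals $j_b$. In particular, the values assigned to $j_b$ are strictly increasing.

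Consider first the rebuilds that set $j_b=j_{b-1}$. They assign distinct values. Each of these values was assigned to $j_{b-1}$ by a rebuild of level $b-1$, or equals $W$ if $b=1$. So there are at most $R_{b-1}$ such rebuilds.

Every other rebuild sets $j_b=h_{k_b}(i)<j_{b-1}\le W$. Let $i_1<i_2<\cdots$ be the current resolutions at these rebuilds. Then $h_{k_b}(i_t)\le i_{t+1}$, so by Lemma~\ref{lem:horizon} there are fewer than $8q\log(qk_b)$ of them.

Since $\log(qk_b)\le7b\log(q+b)$, we obtain $R_b\le R_{b-1}+56qb\log(q+b)$. Hence
\[
R_b\le1+56qb^2\log(q+b)\le57(q+b)^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Suppose first that $\cF\ne\emptyset$, and consider the run of Lemma~\ref{lem:correct}. By Lemma~\ref{lem:rebuilds}, it performs at most $57B(q+B)^4\le57r_B\le57\kappa$ rebuilds. So it takes $\Lambda^{\Oo(1)}$ time and polynomial space. The number of guessed bits is at most
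\[
\sum_{b=1}^B57(q+b)^4\cdot\frac{m}{q(q+b)^6}+\Oo(\kappa\log m)=\Oo(m/q).
\]

The deterministic algorithm goes through all bit strings of this length, and runs the procedure with its guesses read from the string. A run is abandoned if it exceeds the above time or space bound, or if one of its steps cannot be carried out. Wrong guesses may lead to unsafe queries and wrong answers, so we check every output vector $x$ for membership in $\cF$. This is a query to $\cF$ with $k=1$, $j=0$, $\theta=0$, $J=[m]$ and $Q=x$, and it is safe because $w^{(0)}=0$.

We return the lightest vector that passes the check, and report that $\cF$ is empty if none does. By Lemma~\ref{lem:correct} the answer is correct. The runs reuse the same space, and the total time after the weight reduction is $2^{\Oo(m/q)}\Lambda^{\Oo(1)}=2^{\Oo(m/\log^{(4)}m)}$.
\end{proof}

\section{Algorithm for TSP}
\label{sec:tsp}

It remains to describe Hamiltonian cycles sparsely. We use the classical cancellation of cycle covers with more than one cycle, as in the formula of Goulden and Jackson~\cite{gj}. A signed count is used for the same purpose in~\cite{wri}.

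\begin{lemma}\label{lem:ham}
Let $G$ be a directed graph with $m$ arcs, in which every vertex has an incoming and an outgoing arc. One can construct in polynomial time a sparse description, with an absolute constant $C$, of the set of incidence vectors of the Hamiltonian cycles of $G$.
\end{lemma}

\begin{proof}
Number the vertices and fix one of them as the root. For each arc $e$ take two variables $x_e$ and $y_e$. We identify $x$ and $y$ with sets of arcs, and require the following.
\begin{itemize}
\item At every vertex, $x$ has exactly one incoming and one outgoing arc.
\item $y_e\le x_e$ for every arc $e$.
\item At every vertex, $y$ has as many incoming as outgoing arcs, and at the root it has none.
\end{itemize}
To keep the arities small at vertices of large degree, we introduce a Boolean variable for each partial sum of $x$, and of $y$, along the list of incoming arcs and along the list of outgoing arcs of every vertex. The requirements then become $\Oo(m)$ constraints of arity at most $3$ with values in $\{0,1\}$, and the new variables are determined by $x$ and $y$.

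The satisfying assignments correspond to a cycle cover $x$ together with a set $y$ of its cycles that avoid the root. Let $\operatorname{cyc}(y)$ be the number of these cycles. For a fixed cycle cover $x$, the sum of $(-1)^{\operatorname{cyc}(y)}$ over all choices of $y$ is $1$ if $x$ is a single cycle, and $0$ otherwise. It therefore suffices to add constraints whose product is $(-1)^{\operatorname{cyc}(y)}$.

Sort the arcs once by their tails and once by their heads, breaking ties arbitrarily. Call a pair of arcs \emph{inverted} if the two orders disagree on it. The set $y$ defines a permutation of $|y|$ vertices. Its sign is $(-1)^{|y|-\operatorname{cyc}(y)}$, and its inversions are the inverted pairs contained in $y$. Writing $\operatorname{inv}(y)$ for their number, we get
\[
(-1)^{\operatorname{cyc}(y)}=(-1)^{|y|+\operatorname{inv}(y)}.
\]

Let $K=\lceil m^{1/4}\rceil$, and split each of the two orders into $K$ consecutive intervals of at most $\lceil m/K\rceil$ arcs. We divide $|y|+\operatorname{inv}(y)$ into three parts.
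\begin{itemize}
\item For each tail interval, one constraint gives the sign contributed by the arcs of $y$ in the interval and by the inverted pairs among them.
\item For each head interval, one constraint gives the sign contributed by the inverted pairs of $y$ that lie in this interval and in two different tail intervals.
\item For $a,b\in[K]$, a new variable $\pi_{a,b}$ is forced by one constraint to equal the parity of the number of arcs of $y$ that lie in tail interval $a$ and in head interval $b$. The number of the remaining inverted pairs is congruent modulo $2$ to $\sum_{a<a',\,b>b'}\pi_{a,b}\,\pi_{a',b'}$. One more constraint gives this sign.
\end{itemize}
These constraints have total arity $\Oo(m+K^2)=\Oo(m)$. Each has arity $\Oo(m^{3/4})$ and can be evaluated in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
We may assume that $n\ge3$. If the graph is undirected, replace every edge by two opposite arcs of the same weight. If some vertex has no incoming or no outgoing arc, there is no Hamiltonian cycle. Otherwise the number $m$ of arcs satisfies $n\le m\le dn$. We apply Theorem~\ref{thm:csp} to the description of Lemma~\ref{lem:ham}, and note that $m/\log^{(4)}m\le dn/\log^{(4)}n$.
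\end{proof}

\section{Conclusions and open problems}

Theorem~\ref{thm:tsp} leaves two questions open.

The first is the rate. Can a deterministic algorithm save a power of $\log n$ in the exponent, as the randomized algorithms of~\cite{jmnw,wri} do? Our loss comes from Lemma~\ref{lem:cover}, which searches a block exhaustively and so forces us to use many blocks.

The second is whether the assumption on the average degree can be removed. The sparsification lemma of~\cite[Lemma~3.1]{wri} reduces general graphs to subexponentially many sparse ones. It is based on representative families, and we do not know how to run it deterministically in polynomial space for the very small degrees that Theorem~\ref{thm:tsp} requires.

\end{document}
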